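# A short, self-contained proof that boundary data determine a prescribed Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Lin proved that the Dirichlet-to-Neumann map of the equation $\det D^2u=K(1+|\nabla u|^2)^2$ on a simply connected planar domain determines $K$. His proof uses the solution of the planar anisotropic Calderón problem and unique continuation for a second-order elliptic system. We give a shorter proof that relies on neither. The linearized problem is solved directly with the phases $((z-z_0)/r)^n$, which cut the unknown coefficient off to a small disc. The remaining change of variables is removed by a first-order system and one integration by parts.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary. Put $g(p)=(1+|p|^2)^{-2}$. The graph of $u$ has Gaussian curvature $K$ when

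$$M(u):=g(\nabla u)\det D^2u=K. \tag{1}$$

**Theorem.** *Let $K_1,K_2\in C^\infty(\overline\Omega)$ be positive on $\overline\Omega$, with $K_1=K_2$ on $\partial\Omega$. Let $\mathcal U\subset C^\infty(\partial\Omega)$ be a nonempty open set. Suppose that for $j=1,2$ and every $\varphi\in\mathcal U$ the problem*

$$M(u)=K_j\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega$$

*has a unique solution $u_j(\varphi)\in C^\infty(\overline\Omega)$ with positive definite Hessian on $\overline\Omega$. If $\partial_\nu u_1(\varphi)=\partial_\nu u_2(\varphi)$ on $\partial\Omega$ for all $\varphi\in\mathcal U$, then $K_1=K_2$ in $\Omega$.*

This contains Theorem 1.1 of Lin [L]. That statement also assumes that the first derivatives of $K_1$ and $K_2$ agree on $\partial\Omega$, which Lin notes is unnecessary. Our proof works for every smooth positive function $g$.

### Previous results

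For $g=1$, planar uniqueness was proved by Liimatainen and Lin [LL] using two linearizations, and by Uhlmann and Zimmermann [UZ] using one. Cârstea and Ghosh [CG] treated $g=1$ in all dimensions using large boundary values.

For the curvature equation, the only proof I know is Lin's. He writes the linearization as a conductivity equation and then proceeds in four steps.

1. He recovers the full Hessian on the boundary.
2. He applies the anisotropic Calderón theorem of Astala, Lassas and Päivärinta [ALP], which rests on [AP], and shows that the resulting quasiconformal change of variables is smooth. For smooth conductivities the Calderón theorem goes back to Sylvester [S] and Nachman [N].
3. He derives a second-order system, with zero Cauchy data, for the difference of the pulled-back gradients.
4. He proves interior and boundary unique continuation for that system, using local coordinates, a Carleman estimate with singular weight, propagation of zeros and extension by zero.

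### What is new

We keep Lin's plan of linearizing once and then comparing gradients, but replace these four steps.

- **No boundary determination.** Identity (2) below gives the linearized equation and its boundary flux at once.
- **No appeal to a Calderón theorem.** Section 3 proves what is needed from scratch. The new observation is that $\exp\bigl(-2i\operatorname{Im}[((z-z_0)/r)^n]\bigr)$ converges weakly to the indicator function of the disc $|z-z_0|<r$. No scattering transform, stationary phase expansion or remainder decay estimate is required.
- **No second-order system and no local unique continuation.** We compare position and gradient together. By (2) they satisfy a first-order system, for which zero boundary values and one global identity suffice.

If one quotes [ALP], as Lin does, then Section 3 can be omitted, and our argument even removes the hypothesis $K_1=K_2$ on $\partial\Omega$. See the final remark.

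Several ingredients are borrowed. Isothermal coordinates were used for the conductivity problem in [S], a first-order reduction in [BU], and nonlinear holomorphic phases in [B, UW]. Logarithms of nonvanishing solutions are used in [AP, ALP], and Step 2 of Section 3 adapts an idea of [S, ALP]. The factorization in Step 1 is the Bers–Vekua similarity principle [V]. System (10) is the classical characteristic system used by Lewy and Heinz [H]. Identity (12) is the standard Carleman–Hörmander identity with Gaussian weight.

### Tools

Write $\mathbb D$ for the unit disc, $S^1$ for its boundary, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. Besides basic analysis and Schauder's fixed point theorem, we use three textbook facts. The first two are also used in [L].

**(A) Linear Dirichlet problem** [GT, Theorems 6.14 and 6.19]. Let $L$ be a uniformly elliptic second-order operator with coefficients in $C^\infty(\overline\Omega)$ and no zeroth-order term, and let $0<\alpha<1$. Then $v\mapsto(Lv,v|_{\partial\Omega})$ is an isomorphism from $C^{2,\alpha}(\overline\Omega)$ onto $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$. Smooth data give solutions in $C^\infty(\overline\Omega)$.

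**(B) Isothermal coordinates** [PSU, Theorems 3.4.15 and 3.4.16]. For every smooth Riemannian metric on $\overline\Omega$ there is a smooth orientation-preserving conformal diffeomorphism $X:\overline{\mathbb D}\to\overline\Omega$.

**(C) Cauchy transform** [V, Chapter I]. For $b\in L^\infty(\mathbb D)$ let

$$Tb(z)=\frac1\pi\int_{\mathbb D}\frac{b(\zeta)}{z-\zeta}\,dA(\zeta).$$

Then $\bar\partial Tb=b$ in $\mathbb D$ in the sense of distributions, and $\|Tb\|_{C^{0,1/2}(\mathbb C)}\le C\|b\|_\infty$. Outside $\overline{\mathbb D}$ the function $Tb$ is holomorphic, and $zTb(z)\to\frac1\pi\int_{\mathbb D} b$ as $z\to\infty$. Finally, $T$ maps $C^{m,1/2}(\overline{\mathbb D})$ into $C^{m+1,1/2}(\overline{\mathbb D})$ for every $m\ge0$.

## 2. Linearization

Let $u$ be a smooth solution of (1) with $D^2u>0$, and write $(x,y)$ for the coordinates on $\Omega$. Let $*$ be the Hodge star of the metric $D^2u$. In coordinates,

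$$\sqrt{\det D^2u}\;{*dv}=(u_{yy}v_x-u_{xy}v_y)\,dy-(u_{xx}v_y-u_{xy}v_x)\,dx .$$

With $\gamma=g(\nabla u)\sqrt{\det D^2u}=\sqrt{K\,g(\nabla u)}$, this reads

$$\gamma\,{*dv}=g(\nabla u)\,(v_x\,du_y-v_y\,du_x). \tag{2}$$

Since $M(u)\,dx\wedge dy=g(\nabla u)\,du_x\wedge du_y$, applying $d$ gives the linearization of $M$:

$$\begin{aligned}d(\gamma\,{*dv})&=\bigl((\nabla g)(\nabla u)\cdot\nabla v\bigr)\,du_x\wedge du_y+g(\nabla u)\,(dv_x\wedge du_y+du_x\wedge dv_y)\\&=(M'(u)v)\,dx\wedge dy.\end{aligned} \tag{3}$$

The operator $M'(u)$ has no zeroth-order term, and it is elliptic whenever $D^2u>0$.

Fix $\varphi\in\mathcal U$, put $u_j=u_j(\varphi)$, and define $\gamma_j$ and $*_j$ accordingly. By hypothesis, $\nabla u_1=\nabla u_2$ on $\partial\Omega$. Call two real functions $v,w\in C^\infty(\overline\Omega)$ a *$j$-pair* if $dw=\gamma_j\,{*_j}dv$.

**Lemma 1.** *For every $1$-pair $(v_1,w_1)$ there is a $2$-pair $(v_2,w_2)$ with the same boundary values.*

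*Proof.* By (3), $M'(u_1)v_1=0$. Put $\eta=v_1|_{\partial\Omega}$, and use (A) to solve $M'(u_2)v_2=0$ with boundary value $\eta$.

By (A) and the inverse function theorem, for small $t$ there are $C^1$ curves $t\mapsto u_j^t\in C^{2,\alpha}(\overline\Omega)$ with

$$u_j^0=u_j,\qquad D^2u_j^t>0,\qquad M(u_j^t)=K_j,\qquad u_j^t|_{\partial\Omega}=\varphi+t\eta .$$

Their derivatives at $t=0$ are the $v_j$. Integrating $M'$ along the segment from $u_j^t$ to $u_j(\varphi+t\eta)$ shows that the difference of these functions solves a linear elliptic equation with no zeroth-order term. By the maximum principle, $u_j^t=u_j(\varphi+t\eta)$.

The hypothesis therefore gives $\nabla u_1^t=\nabla u_2^t$ on $\partial\Omega$, and hence $\nabla v_1=\nabla v_2$ on $\partial\Omega$. The tangential part of the right side of (2) depends only on the boundary values of $\nabla u$ and $\nabla v$. So the forms $\gamma_j\,{*_j}dv_j$, $j=1,2$, have the same tangential part.

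By (3) the second form is closed, so it equals $dw_2$ for some smooth $w_2$. Then $w_2-w_1$ is constant on the connected curve $\partial\Omega$. Subtract this constant from $w_2$. ∎

We now move to the disc. Choose $X_j$ as in (B) for the metric $D^2u_j$, and put

$$\sigma_j=\gamma_j\circ X_j,\qquad a_j=\tfrac12\bar\partial\log\sigma_j,\qquad \psi=X_1^{-1}\circ X_2|_{S^1}.$$

On one-forms, $*_j$ pulls back to the Euclidean star, for which $*dz=-i\,dz$ and $*d\bar z=i\,d\bar z$. The equation of a $j$-pair thus becomes $\bar\partial w=i\sigma_j\bar\partial v$. For $f=\sigma_j^{1/2}v+i\sigma_j^{-1/2}w$ we have

$$\bar\partial f-a_j\bar f=\sigma_j^{1/2}\,\bar\partial v+i\sigma_j^{-1/2}\,\bar\partial w .$$

So $j$-pairs correspond exactly to smooth solutions of $\bar\partial f=a_j\bar f$.

Since $\gamma_j^2=K_j\,g(\nabla u_j)$, we have $\gamma_1=\gamma_2$ on $\partial\Omega$. Lemma 1 now gives the following property.

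> **(H)** For every $f_1\in C^\infty(\overline{\mathbb D})$ with $\bar\partial f_1=a_1\bar f_1$, there is $f_2\in C^\infty(\overline{\mathbb D})$ with $\bar\partial f_2=a_2\bar f_2$ in $\mathbb D$ and $f_2=f_1\circ\psi$ on $S^1$.

## 3. The linear inverse problem

**Proposition 2.** *Let $a_1,a_2\in C^\infty(\overline{\mathbb D})$, let $\psi$ be an orientation-preserving diffeomorphism of $S^1$, and assume* (H). *Then $\psi$ extends to a conformal automorphism of $\mathbb D$. If $\psi$ is the identity, then $a_1=a_2$.*

*Proof.* **Step 1: take logarithms.** Let $h$ be a polynomial in $z$. We construct functions $s_j=Tb_j$, and a function $k\in C(\overline{\mathbb D})$ holomorphic in $\mathbb D$, such that

$$b_1=a_1e^{-2i\operatorname{Im}(h+s_1)},\qquad b_2=a_2e^{-2i\operatorname{Im}(k+s_2)}, \tag{4}$$

$$k+s_2=(h+s_1)\circ\psi\quad\text{on }S^1. \tag{5}$$

The map $s\mapsto T\bigl(a_1e^{-2i\operatorname{Im}(h+s)}\bigr)$ is continuous on $C(\overline{\mathbb D})$. The exponential has modulus one, so the range is relatively compact by (C) and the Arzelà–Ascoli theorem. Schauder's theorem gives a fixed point $s_1$. Repeated use of the last part of (C) shows that $s_1\in C^\infty(\overline{\mathbb D})$.

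The function $f_1=e^{h+s_1}$ solves $\bar\partial f_1=a_1\bar f_1$. Take $f_2$ from (H). Put $b_2=a_2\bar f_2/f_2$, with $b_2=0$ where $f_2=0$, and let $s_2=Tb_2$. Then $\bar\partial f_2=b_2f_2$, so $\bar\partial(e^{-s_2}f_2)=0$ in distributions. Thus $e^{-s_2}f_2$ is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$.

On $S^1$ this function is the exponential of the continuous function $(h+s_1)\circ\psi-s_2$. By the argument principle it has no zeros. It therefore equals $e^k$, and we can choose the branch $k$ so that (5) holds. Now $f_2=e^{k+s_2}$, which gives (4).

Since $|b_j|=|a_j|$, the functions $s_j$ are bounded in $C^{0,1/2}$ *independently of $h$*.

**Step 2: the boundary map.** Take $h=nz$, and call the resulting holomorphic function $k_n$. By (5), $k_n/n\to\psi$ uniformly on $S^1$. By the maximum principle, $k_n/n$ converges uniformly on $\overline{\mathbb D}$ to a holomorphic extension of $\psi$, which maps $\mathbb D$ into $\mathbb D$. By the argument principle, this extension takes every value in $\mathbb D$ exactly once. This proves the first assertion.

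**Step 3: an integral identity.** Assume from now on that $\psi$ is the identity. By (5), the functions $k-h$ inside the disc and $s_1-s_2$ outside it agree on $S^1$. By Morera's theorem they form an entire function. It tends to zero at infinity, so it vanishes. Using (C), we obtain for every $h$

$$k=h,\qquad \int_{\mathbb D}b_1\,dA=\int_{\mathbb D}b_2\,dA. \tag{6}$$

**Step 4: localization.** Fix a disc $B=\{|z-z_0|<r\}\subset\mathbb D$, and put

$$h_n=\Bigl(\frac{z-z_0}{r}\Bigr)^n,\qquad E_n=e^{-2i\operatorname{Im}h_n}.$$

We claim that

$$\int_{\mathbb C}E_n\,\phi\,dA\longrightarrow\int_B\phi\,dA\qquad\text{for every }\phi\in L^1(\mathbb C). \tag{7}$$

Write $z=z_0+r\rho e^{i\theta}$, so that $E_n=\exp(-2i\rho^n\sin n\theta)$. Since $|E_n|=1$, it suffices by linearity and density to take $\phi=\chi(\rho)e^{im\theta}$, with $\chi\in C_c(0,\infty)$ and $m\in\mathbb Z$.

For $\rho<1$ we have $E_n\to1$. For $\rho>1$, consider $\int_0^{2\pi}E_ne^{im\theta}\,d\theta$. This vanishes when $0<|m|<n$, because $E_n$ has period $2\pi/n$ in $\theta$. When $m=0$ it equals

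$$2\int_{-1}^1\frac{e^{-2i\rho^nt}}{\sqrt{1-t^2}}\,dt,$$

which tends to zero by the Riemann–Lebesgue lemma. Dominated convergence in $\rho$ proves (7).

Let $s_{j,n}$ and $b_{j,n}$ be given by Step 1 with $h=h_n$. Since $k=h$, we have

$$b_{j,n}=E_n\,a_j\,e^{-2i\operatorname{Im}s_{j,n}},\qquad j=1,2.$$

Along a subsequence, $s_{j,n}\to s_{j,\infty}$ uniformly on $\overline{\mathbb D}$ for both $j$. By (7), $b_{j,n}$ then converges weak-$*$ in $L^\infty(\mathbb D)$ to

$$\beta_j=\mathbf 1_B\,a_j\,e^{-2i\operatorname{Im}s_{j,\infty}}.$$

Testing against $1$ and using (6) gives $\int_B\beta_1=\int_B\beta_2$. Testing against the integrable Cauchy kernel gives $s_{j,\infty}=T\beta_j$, so

$$|s_{j,\infty}(z)|\le\frac{\|a_j\|_\infty}{\pi}\int_B\frac{dA(\zeta)}{|z-\zeta|}\le2r\|a_j\|_\infty .$$

Hence $|\beta_j-a_j|\le4r\|a_j\|_\infty^2$ on $B$, and

$$\Bigl|\frac1{\pi r^2}\int_B(a_1-a_2)\,dA\Bigr|\le4r\bigl(\|a_1\|_\infty^2+\|a_2\|_\infty^2\bigr). \tag{8}$$

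Letting $r\to0$ gives $a_1(z_0)=a_2(z_0)$. ∎

## 4. Proof of the theorem

By Proposition 2, $\psi$ extends to a disc automorphism. Replace $X_1$ by its composition with this automorphism, so that $X_1=X_2$ on $S^1$. Property (H) holds for every choice of the $X_j$, so the proposition now gives $a_1=a_2$. The function $\log(\sigma_1/\sigma_2)$ is then holomorphic and vanishes on $S^1$, so it is zero. We have shown that

$$X_1=X_2\ \text{ on }S^1,\qquad \sigma_1=\sigma_2=:\sigma\ \text{ on }\overline{\mathbb D}. \tag{9}$$

**A first-order system.** Identify $\mathbb R^2$ with $\mathbb C$, and put $P_j=(\nabla u_j)\circ X_j$. Taking $v=x+iy$ in (2) gives

$$\gamma\,{*d(x+iy)}=-i\,g(\nabla u)\,d(u_x+iu_y).$$

Pull this back by $X_j$ and compare the coefficients of $dz$ and $d\bar z$:

$$\partial P_j=\kappa_j\,\partial X_j,\qquad \bar\partial P_j=-\kappa_j\,\bar\partial X_j,\qquad \kappa_j=\frac{\sigma}{g(P_j)}>0. \tag{10}$$

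The differences $U=X_1-X_2$ and $V=P_1-P_2$ vanish on $S^1$. By (10),

$$\begin{aligned}\bar\partial(V+\kappa_1U)&=(\kappa_2-\kappa_1)\,\bar\partial X_2+U\,\bar\partial\kappa_1,\\ \partial(V-\kappa_1U)&=(\kappa_1-\kappa_2)\,\partial X_2-U\,\partial\kappa_1 .\end{aligned}$$

Since $1/g$ is locally Lipschitz, $|\kappa_1-\kappa_2|\le C|V|$. The smooth $\mathbb C^2$-valued function

$$W=\bigl(V+\kappa_1U,\ \overline{V-\kappa_1U}\bigr)$$

satisfies $|W|^2=2|V|^2+2\kappa_1^2|U|^2$. Therefore, for some constant $C_0$,

$$|\bar\partial W|\le C_0|W|\ \text{ in }\mathbb D,\qquad W=0\ \text{ on }S^1. \tag{11}$$

**Integration by parts.** For $t>0$ put $Y=e^{t|z|^2}W$, and let $\|\cdot\|$ be the $L^2(\mathbb D)$ norm. Since $Y$ vanishes on $S^1$, Stokes' theorem gives $\|\bar\partial Y\|=\|\partial Y\|$. Expanding the squares yields

$$\|\bar\partial Y-tzY\|^2-\|\partial Y+t\bar zY\|^2=-2t\operatorname{Re}\int_{\mathbb D}\bar z\,\bar\partial|Y|^2\,dA=2t\|Y\|^2. \tag{12}$$

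But $\bar\partial Y-tzY=e^{t|z|^2}\bar\partial W$. So (11) and (12) give $2t\|Y\|^2\le C_0^2\|Y\|^2$. Taking $2t>C_0^2$ forces $W=0$.

Thus $X_1=X_2$ and $P_1=P_2$ throughout the disc. It follows that $\nabla u_1=\nabla u_2$ in $\Omega$, and

$$K_1=M(u_1)=M(u_2)=K_2 .\qquad ∎$$

**Remark (removing the boundary hypothesis).** The equality $K_1=K_2$ on $\partial\Omega$ was used only to pass from Lemma 1 to (9). This passage can instead be made by citation.

Lemma 1 says that the conductivities $\Sigma_j=g(\nabla u_j)\operatorname{Cof}D^2u_j$ have the same Dirichlet-to-Neumann map, because the tangential derivative of $w_j$ is the flux $\nu\cdot\Sigma_j\nabla v_j$. For bounded, uniformly positive definite symmetric conductivities on $\Omega$ with this property, [ALP, Theorem 1] gives a quasiconformal homeomorphism $J$ of $\Omega$, equal to the identity on $\partial\Omega$, such that

$$\Sigma_2\circ J=(\det DJ)^{-1}DJ\,\Sigma_1\,DJ^T\quad\text{a.e.}$$

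Then $X_2^{-1}\circ J\circ X_1$ is $1$-quasiconformal, hence a disc automorphism, and we may choose $X_2=J\circ X_1$. Since $\det\Sigma_j=\gamma_j^2$, taking determinants gives (9). The rest of Section 4 applies unchanged. So the theorem holds with no assumption on the boundary values of $K_1-K_2$.
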